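\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of complex time locality in 1D]{A short proof of the locality estimates\\ for complex time evolution in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum Spin Chain, Complex Time Evolution, Locality Estimates, Duhamel's Formula}
\subjclass[2020]{82B10, 82B20}

\begin{document}

\begin{abstract}
P\'erez-Garc\'ia and P\'erez-Hern\'andez extended Araki's locality estimates for the complex time evolution of a quantum spin chain to interactions of infinite range. They deduced that local observables evolve analytically on a horizontal strip when the interaction decays exponentially. We prove their estimates by a single induction based on Duhamel's formula, without counting nested commutators and without assuming any Lieb-Robinson bound. The resulting inequality is stronger than the original one, because its exponential factors involve only the imaginary part of time, and the strip follows from it at once. As a complement, we show that the strip can be made twice as wide, and that this factor is optimal.
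\end{abstract}

\maketitle

\section{Introduction}

In a quantum spin system with short range interactions, the evolution of a local observable during a bounded real time is almost insensitive to distant terms of the Hamiltonian. This is the content of the Lieb-Robinson bounds \cite{LR72,HK06,NOS06}. Equilibrium states call for similar control at complex times, where the evolution no longer preserves the norm. For finite range interactions such control is available at small times in any dimension \cite{Rob68}, but it may be lost at a finite imaginary time in two dimensions \cite{Bou15}. On a chain, Araki \cite{Ara69} showed that it holds at every complex time, and used this to exclude thermal phase transitions.

P\'erez-Garc\'ia and P\'erez-Hern\'andez removed the finite range assumption. Their main theorem \cite[Theorem 2.3]{PP23} compares the evolutions on two nested intervals for an arbitrary bounded interaction. For exponential tails it leads to analyticity on a strip \cite[Corollary 2.5]{PP23}. Estimates of this kind now underlie results on the mutual information of Gibbs states \cite{BCP22} and on the thermalization of spin chains \cite{BC25,DLZ26}.

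The proof in \cite{PP23} expands the evolution in nested commutators, bounds them by sums over nondecreasing sequences of intervals, counts the repetitions in these sequences, and resums a double series. This gives a disk of analyticity. The strip is then reached by importing a Lieb-Robinson bound from \cite{NOS06}, reworking it through a second counting argument, and joining the two estimates at an intermediate length. The other proofs of complex time locality on chains that we know also count nested commutators. This is the case for finite range interactions \cite{Ara69,Bou15,BCPC26}, and for the recent theorem of Scandi and Alhambra \cite{SA26} that the evolution is entire for exponentially decaying \emph{two-body} interactions.

In this article we show that the expansion can be avoided. In Section \ref{sec:main} we enlarge the interval by one site at each end, and write the resulting increment of the evolution in terms of the previous increments by Duhamel's formula. One induction gives a stronger form of the main theorem of \cite{PP23} (Theorem \ref{Theo:main}), and the strip is read off from it (Corollary \ref{Coro:strip}). The proof uses only calculus with matrices.

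The ingredients have clear precedents. The increments and the boundary estimate \eqref{eq:boundary} are those of \cite{PP23}, and our identity \eqref{eq:increments} is an integrated form of the recursion in Step I of the proof of \cite[Theorem 2.2]{PP23}. In real time it is standard to remove the interactions inside a region by a unitary conjugation \cite{HK06,NOS06}, and to organize locality bounds by Duhamel's formula; see \cite{CL21} and \cite[Lemma A.3]{BMT26}. Our observation is that the conjugation can be left unexpanded in complex time as well. The trivial bound on its norm is already good enough, and it depends only on the imaginary part of time.

Section \ref{sec:width} is a complement, and is not needed for the main result. There we double the width of the strip (Theorem \ref{Theo:double}) and show that no larger constant is possible (Proposition \ref{Prop:example}). The example is an exponentially decaying interaction whose evolution breaks down at a finite imaginary time. The existence of such a chain was left open in the final section of \cite{PP23}. For stretched exponential decay, examples are given in \cite{SA26}.

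\subsection{Notation and conventions}

We keep the notation of \cite{PP23}, and refer to its statements by their numbers in the arXiv version of April 2020. Each site of $\mathbb{Z}$ carries a copy of $\mathbb{C}^{d}$. For finite $X\subset\mathbb{Z}$, the operators acting on the sites of $X$ form a matrix algebra $\mathcal{A}_{X}$, regarded as a subalgebra of the C$^{\ast}$-algebra $\mathcal{A}$ of the whole chain. An interaction $\Phi$ is a family of self-adjoint elements $\Phi_{X}\in\mathcal{A}_{X}$ indexed by the nonempty finite sets. Its decay is measured by
\[
\Omega_{n}:=\sup_{x\in\mathbb{Z}}\ \sum_{X\ni x,\ \diam X\geq n}\|\Phi_{X}\|\,,\qquad
\|\Phi\|_{\lambda}:=\sum_{n\geq0}\Omega_{n}\,e^{\lambda n}\quad(\lambda>0)\,.
\]
We call $\Phi$ \emph{bounded} if $\Omega_{0}<\infty$, and we disregard the trivial case $\Omega_{0}=0$. For finite $\Lambda\subset\mathbb{Z}$ and $s\in\mathbb{C}$, put
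\[
H_{\Lambda}:=\sum_{X\subset\Lambda}\Phi_{X}\,,\qquad \Gamma^{s}_{\Lambda}(Q):=e^{isH_{\Lambda}}\,Q\,e^{-isH_{\Lambda}}\,.
\]
We always write $s=t+i\beta$ with $t,\beta\in\mathbb{R}$. Intervals are finite and nonempty. If $J=[a,b]$, then $J_{k}:=[a-k,b+k]$, so that $|J_{k}|=|J|+2k$.

Finally, the polynomials $\Omega_{k}^{\ast}$ are defined by the identity of power series in $z$
\begin{equation}\label{eq:generating}
\sum_{k\geq0}\Omega^{\ast}_{k}(x)\,z^{k}=\exp\Big(x\sum_{n\geq1}\Omega_{n}z^{n}\Big)\,.
\end{equation}
They have nonnegative coefficients, $\Omega_{0}^{\ast}=1$, and $\Omega^{\ast}_{k}(0)=0$ for $k\geq1$.

\section{Locality bounds in complex time}\label{sec:main}

We need three elementary formulas. First, $H_{\Lambda}$ is self-adjoint with norm at most $\Omega_{0}|\Lambda|$, so
\begin{equation}\label{eq:trivial}
\|\Gamma^{s}_{\Lambda}(Q)\|\leq e^{2|\beta|\Omega_{0}|\Lambda|}\,\|Q\|\,.
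\end{equation}
Second, for finite sets $I\subset\Lambda$, integrating the derivative of $u\mapsto\Gamma_{\Lambda}^{(1-u)s}(\Gamma_{I}^{us}(Q))$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\Gamma^{s}_{\Lambda}(Q)-\Gamma^{s}_{I}(Q)=is\int_{0}^{1}\Gamma_{\Lambda}^{(1-u)s}\big([H_{\Lambda}-H_{I},\Gamma_{I}^{us}(Q)]\big)\,du\,.
\end{equation}
Third, differentiating \eqref{eq:generating} in $x$ gives $(\Omega_{k}^{\ast})'=\sum_{j<k}\Omega_{k-j}\,\Omega_{j}^{\ast}$, and hence
\begin{equation}\label{eq:recursion}
\Omega^{\ast}_{k}(x)=x\sum_{j=0}^{k-1}\Omega_{k-j}\int_{0}^{1}\Omega_{j}^{\ast}(ux)\,du\qquad(k\geq1)\,.
\end{equation}

\subsection{Bounded interactions}

The following is the main result.

\begin{Theo}\label{Theo:main}
Let $\Phi$ be a bounded interaction on $\mathbb{Z}$, let $J$ be an interval and let $A\in\mathcal{A}_{J}$. For all $0\leq\ell\leq L$ and all $s=t+i\beta\in\mathbb{C}$,
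\begin{align}
\label{eq:main1}\|\Gamma^{s}_{J_{L}}(A)-\Gamma^{s}_{J_{\ell}}(A)\|&\leq\|A\|\,e^{2|\beta|\Omega_{0}|J|}\sum_{k=\ell+1}^{L}e^{4|\beta|\Omega_{0}k}\,\Omega_{k}^{\ast}(4|s|)\,,\\
\label{eq:main2}\|\Gamma^{s}_{J_{L}}(A)\|&\leq\|A\|\,e^{2|\beta|\Omega_{0}|J|}\ \sum_{k=0}^{L}\ e^{4|\beta|\Omega_{0}k}\,\Omega_{k}^{\ast}(4|s|)\,.
\end{align}
\end{Theo}

\begin{proof}
Normalize $\|A\|=1$ and consider the increments
\[
D_{0}(s):=\Gamma^{s}_{J}(A)\,,\qquad D_{k}(s):=\Gamma^{s}_{J_{k}}(A)-\Gamma^{s}_{J_{k-1}}(A)\quad(k\geq1)\,.
\]
Note that $D_{k}(s)\in\mathcal{A}_{J_{k}}$. Both inequalities follow by summing over $k$ the bound
\begin{equation}\label{eq:claim}
\|D_{k}(s)\|\leq e^{2|\beta|\Omega_{0}|J_{k}|}\,\Omega_{k}^{\ast}(4|s|)\qquad\text{for all }s\in\mathbb{C}\,,
\end{equation}
which we prove by induction. The case $k=0$ is \eqref{eq:trivial}.

Let $k\geq1$ and $V:=H_{J_{k}}-H_{J_{k-1}}$. If $\Phi_{X}$ is a term of $V$, then $X$ contains one of the two endpoints of $J_{k}$. For $j<k$, this term commutes with $\mathcal{A}_{J_{j}}$ unless $X$ also meets $J_{j}$, in which case $\diam X\geq k-j$. Therefore
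\begin{equation}\label{eq:boundary}
\|[V,Q]\|\leq4\,\Omega_{k-j}\,\|Q\|\qquad(Q\in\mathcal{A}_{J_{j}})\,.
\end{equation}
Since $\Gamma^{us}_{J_{k-1}}(A)=\sum_{j<k}D_{j}(us)$, Duhamel's formula reads
\begin{equation}\label{eq:increments}
D_{k}(s)=is\sum_{j=0}^{k-1}\int_{0}^{1}\Gamma_{J_{k}}^{(1-u)s}\big([V,D_{j}(us)]\big)\,du\,.
\end{equation}
By \eqref{eq:trivial}, \eqref{eq:boundary} and the induction hypothesis,
\[
\|D_{k}(s)\|\leq4|s|\sum_{j=0}^{k-1}\Omega_{k-j}\int_{0}^{1}e^{2(1-u)|\beta|\Omega_{0}|J_{k}|}\,e^{2u|\beta|\Omega_{0}|J_{j}|}\,\Omega_{j}^{\ast}(4u|s|)\,du\,.
\]
The product of the two exponentials is at most $e^{2|\beta|\Omega_{0}|J_{k}|}$, and what remains equals $\Omega_{k}^{\ast}(4|s|)$ by \eqref{eq:recursion}. This proves \eqref{eq:claim}.
\end{proof}

Replacing $|\beta|$ with the larger number $|s|$ gives exactly \cite[Theorem 2.3]{PP23}, where the normalization $\|A\|=1$ is understood. Taking $\beta=0$ instead gives a Lieb-Robinson bound. For intervals it is \cite[Theorem 2.4]{PP23} without the prefactor $|J|\,e^{4|t|\Omega_{0}}$.

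The geometry of the chain entered the induction only through \eqref{eq:boundary}. On an arbitrary graph, take finite sets $\Lambda_{0}\subset\Lambda_{1}\subset\cdots$, and let $W(j,k)$ be the sum of $\|\Phi_{X}\|$ over the sets $X$ that meet both $\Lambda_{j}$ and $\Lambda_{k}\setminus\Lambda_{k-1}$. Then \eqref{eq:boundary} holds with constant $2W(j,k)$. The same induction bounds the $k$-th increment by $\|A\|\,e^{2|\beta|\Omega_{0}|\Lambda_{k}|}\,W_{k}^{\ast}(2|s|)$, where $W_{0}^{\ast}=1$ and $W_{k}^{\ast}(x)=\sum_{j<k}W(j,k)\int_{0}^{x}W_{j}^{\ast}(y)\,dy$. This contains \cite[Theorem 2.2]{PP23}.

\subsection{Interactions with exponential tails}

In Theorem \ref{Theo:main} the real part of $s$ appears only inside the polynomials $\Omega_{k}^{\ast}$. For this reason the region of convergence is a strip.

\begin{Coro}\label{Coro:strip}
Suppose that $\|\Phi\|_{\lambda}<\infty$, and let $A\in\mathcal{A}_{J}$ for an interval $J$. For $0\leq\ell\leq L$ and $s=t+i\beta$ with $|\beta|\leq\lambda/(4\Omega_{0})$,
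\begin{equation}\label{eq:strip}
\|\Gamma^{s}_{J_{L}}(A)-\Gamma^{s}_{J_{\ell}}(A)\|\leq\|A\|\,e^{2|\beta|\Omega_{0}|J|}\,e^{4|s|\,\|\Phi\|_{\lambda}}\,e^{(4|\beta|\Omega_{0}-\lambda)(\ell+1)}\,.
\end{equation}
Consequently, on the strip $|\im s|<\lambda/(4\Omega_{0})$ the limit $\Gamma^{s}(A):=\lim_{L}\Gamma^{s}_{J_{L}}(A)$ exists in norm and is analytic. It is also quasilocal there, in the sense that \eqref{eq:strip} holds with $\Gamma^{s}(A)$ in place of $\Gamma^{s}_{J_{L}}(A)$.
\end{Coro}

\begin{proof}
For $k\geq\ell+1$ we have $e^{4|\beta|\Omega_{0}k}\leq e^{(4|\beta|\Omega_{0}-\lambda)(\ell+1)}\,e^{\lambda k}$. All the terms in \eqref{eq:generating} are nonnegative at $x=4|s|$ and $z=e^{\lambda}$, so $\sum_{k}e^{\lambda k}\,\Omega_{k}^{\ast}(4|s|)\leq e^{4|s|\|\Phi\|_{\lambda}}$. Thus \eqref{eq:strip} follows from \eqref{eq:main1}. It shows that the entire functions $s\mapsto\Gamma^{s}_{J_{L}}(A)$ converge uniformly on compact subsets of the open strip, so their limit is analytic.
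\end{proof}

For $\|A\|=1$ and $\ell\geq1$, the bound of \cite[Corollary 2.5]{PP23} is
\[
2\,|J|\,\ell\;e^{2|\beta|\Omega_{0}|J|}\,e^{8|s|\,\|\Phi\|_{\lambda}}\,e^{(4|\beta|\Omega_{0}-\lambda)\lfloor\ell/2\rfloor}\,,
\]
which dominates \eqref{eq:strip} factor by factor. The condition $|\beta|\leq\lambda/(4\Omega_{0})$ is not written next to that bound, but it is used in its proof. Proposition \ref{Prop:example} shows that some condition on $\beta$ is necessary.

\subsection{Interactions of finite range}

If $\Omega_{n}=0$ for $n>r$, where $r\geq1$, then $\|\Phi\|_{\lambda}\leq(r+1)\,\Omega_{0}\,e^{\lambda r}$ for every $\lambda$. Hence $\Gamma^{s}(A)$ is entire, which is Araki's theorem. For $s$ in a compact set and $\ell$ large, the choice $\lambda=(\log\ell)/r$ in \eqref{eq:strip} gives the superexponential rate $\exp\big(-(\ell/r)\log\ell+O(\ell)\big)$.

\section{Width of the strip}\label{sec:width}

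\subsection{A wider strip}

The intervals $J_{k}$ grow at both ends even when an interaction term sticks out on one side only. This costs a factor of two, which we recover by applying Duhamel's formula to all intervals at once. As in the proofs of Lieb-Robinson bounds \cite{HK06,NOS06}, we take a supremum over the observables with a given support.

\begin{Theo}\label{Theo:double}
Suppose that $\|\Phi\|_{\lambda}<\infty$, and let $A\in\mathcal{A}_{J}$ for an interval $J$. Then $\Gamma^{s}_{J_{L}}(A)$ converges exponentially fast in $L$, uniformly on each compact subset of the strip $|\im s|<\lambda/(2\Omega_{0})$. In particular, the limit is analytic on this strip.
\end{Theo}

\begin{proof}
Normalize $\|A\|=1$, fix $0<\mu<\lambda$, and put $K:=2\sum_{n\geq1}n\,\Omega_{n}e^{\mu n}<\infty$. Say that $X$ \emph{crosses} an interval $I$ if it meets both $I$ and its complement. A crossing set of diameter $n$ contains one of the $2n$ sites of $I_{n}\setminus I$, so
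\begin{equation}\label{eq:crossing}
\sum_{X\text{ crosses }I}\|\Phi_{X}\|\,e^{\mu\diam X}\leq K\,.
\end{equation}
Fix an interval $\Lambda$ and a time $s$ with $2|\beta|\Omega_{0}\leq\mu$. On $[0,1]$ define the continuous function
\[
f(v):=\max\big\{e^{-v\mu|I|}\,\|\Gamma_{\Lambda}^{vs}(Q)\|\ \colon\ I\subset\Lambda\text{ an interval},\ Q\in\mathcal{A}_{I},\ \|Q\|\leq1\big\}\,.
\]
For such $I$ and $Q$, formula \eqref{eq:duhamel} at time $vs$ becomes, after a change of variable,
\[
\Gamma_{\Lambda}^{vs}(Q)=\Gamma_{I}^{vs}(Q)+is\sum_{\substack{X\subset\Lambda\\X\text{ crosses }I}}\int_{0}^{v}\Gamma_{\Lambda}^{us}\big([\Phi_{X},\Gamma_{I}^{(v-u)s}(Q)]\big)\,du\,.
\]
By \eqref{eq:trivial}, the first term has norm at most $e^{v\mu|I|}$, and the commutator has norm at most $2\|\Phi_{X}\|e^{(v-u)\mu|I|}$. The commutator is supported in a subinterval of $\Lambda$ with at most $|I|+\diam X$ sites. The integrand therefore has norm at most $2\|\Phi_{X}\|\,e^{v\mu|I|}\,e^{\mu\diam X}f(u)$. By \eqref{eq:crossing} we get $f(v)\leq1+2K|s|\int_{0}^{v}f(u)\,du$, and Gronwall's inequality yields $f(1)\leq e^{2K|s|}$. In particular,
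\begin{equation}\label{eq:uniform}
\|\Gamma_{J_{k}}^{s}(A)\|\leq e^{\mu|J|+2K|s|}\qquad(k\geq0,\ \ 2|\beta|\Omega_{0}\leq\mu)\,.
\end{equation}

Now let $k\geq1$ and let $D_{k}$ be the increment from the proof of Theorem \ref{Theo:main}. By \eqref{eq:uniform}, the entire function $e^{-s^{2}}D_{k}(s)$ has norm at most $C$ on the strip $2|\beta|\Omega_{0}\leq\mu$. By \eqref{eq:strip}, it has norm at most $Ce^{-\mu k}$ on the real axis. Here $C$ does not depend on $k$ or $s$. Hadamard's three lines theorem, applied to the upper and lower halves of the strip, gives
\[
\|D_{k}(s)\|\leq C\,e^{t^{2}}\,e^{(2|\beta|\Omega_{0}-\mu)k}\qquad(2|\beta|\Omega_{0}\leq\mu)\,.
\]
Since $\mu<\lambda$ was arbitrary, summing over $k$ finishes the proof.
\end{proof}

\subsection{A singularity at finite imaginary time}

In the next example, a term of size about $e^{-\lambda m}$ flips $m$ spins against a field and raises the energy by $2m$. Imaginary time $b$ amplifies this transition by $e^{2bm}$, which beats the decay once $b>\lambda/2$. As in the two-body model of \cite{CAP26}, flips are enabled by an occupied site and all their amplitudes have the same sign, so there are no cancellations.

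\begin{Prop}\label{Prop:example}
Let $d=2$, $J=\{0\}$ and $\lambda,\varepsilon>0$. There are a translation invariant interaction with $1\leq\Omega_{0}\leq\|\Phi\|_{\lambda}\leq1+\varepsilon$ and an observable $A\in\mathcal{A}_{J}$ such that:
\begin{enumerate}
\item[(i)] $\|\Gamma_{J_{L}}^{-ib}(A)\|\to\infty$ as $L\to\infty$, for every $b>\lambda/2$;
\item[(ii)] the Taylor series of $\Gamma^{s}(A)$ at $s=0$ has radius of convergence at most $\lambda/2$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $x\in\mathbb{Z}$ and $m\geq1$, put $c_{m}:=\varepsilon\,e^{-\lambda m}(m+1)^{-4}$ and
\begin{align*}
\Phi_{\{x\}}&:=|1\rangle\langle1|-|0\rangle\langle0|\,,\\
\Phi_{[x,x+m]}&:=c_{m}\big(\,|11\cdots1\rangle\langle10\cdots0|+|10\cdots0\rangle\langle11\cdots1|\,\big)\,.
\end{align*}
All other terms vanish. Clearly $\Omega_{0}\geq1$. Each site lies in $m+1$ intervals of diameter $m$, so
\[
\|\Phi\|_{\lambda}=1+\sum_{m\geq1}(m+1)\,c_{m}\sum_{n=0}^{m}e^{\lambda n}\leq1+\varepsilon\sum_{m\geq1}(m+1)^{-2}\leq1+\varepsilon\,.
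\]

Let $A:=|1\rangle\langle0|+|0\rangle\langle1|$ act at the origin, and let $1\leq m\leq L$. In the product basis, the matrix $G:=H_{J_{L}}+|J_{L}|\,\mathbf{1}$ has nonnegative entries. It annihilates $\xi:=|0\cdots0\rangle$, so that $\Gamma^{s}_{J_{L}}(A)\,\xi=e^{isG}A\,\xi$. Let $\eta$ be the basis vector with ones exactly on $[0,m]$. Then $\langle\eta,GA\xi\rangle=c_{m}$ and $\langle\eta,G\eta\rangle=2m+2$. Keeping a single term of the matrix product, we obtain
\begin{equation}\label{eq:moments}
\langle\eta,G^{n}A\xi\rangle\geq c_{m}\,(2m+2)^{n-1}\qquad(n\geq1)\,.
\end{equation}
For $b>\lambda/2$, the numbers
\[
S_{m}:=\sum_{n\geq1}\frac{b^{n}}{n!}\,c_{m}\,(2m+2)^{n-1}=c_{m}\,\frac{e^{2b(m+1)}-1}{2m+2}
\]
tend to infinity. Taking $m=L$ gives $\|\Gamma^{-ib}_{J_{L}}(A)\|\geq\langle\eta,e^{bG}A\xi\rangle\geq S_{L}$, which proves (i).

By \eqref{eq:moments}, the $n$-th derivative of $\Gamma^{s}_{J_{L}}(A)$ at $s=0$ has norm at least $c_{m}(2m+2)^{n-1}$. These derivatives converge as $L\to\infty$, because the convergence in Corollary \ref{Coro:strip} is uniform near the origin. Writing $\Gamma^{s}(A)=\sum_{n}A_{n}s^{n}$ near $s=0$, we thus have $\sum_{n}\|A_{n}\|\,b^{n}\geq S_{m}$ for every $m$. This proves (ii).
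\end{proof}

Given $c>1/2$, choose $\varepsilon$ with $c/(1+\varepsilon)>1/2$. For the interaction above, the strip $|\im s|<c\lambda/\Omega_{0}$ then contains a disk about the origin of radius greater than $\lambda/2$, so $\Gamma^{s}(A)$ has no analytic extension to it. Hence the constant $1/2$ in Theorem \ref{Theo:double} is the best possible.

\section{Conclusion and remarks}

The locality estimates of \cite{PP23} in complex time, their real time counterpart for intervals, and analyticity on a strip all follow from the single bound \eqref{eq:claim}. We have not revisited the applications in \cite{PP23} to the decay of correlations and to PEPS. The locality estimates that they take as input are covered by Section \ref{sec:main}, with the same or better constants.

The example in Proposition \ref{Prop:example} has terms acting on arbitrarily many sites, so it is consistent with the entire analyticity proved in \cite{SA26} for two-body interactions. It concerns the dynamics only, and we make no claim that it has a thermal phase transition.

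\end{document}
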